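\documentclass[11pt,centertags]{amsart}
\usepackage{amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lifshitz tails at the superconducting gap edge]{Lifshitz tails at the gap
edge of random Bogoliubov--de Gennes operators}
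\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B80, 82B44; Secondary 42B20, 82D55}

\begin{abstract}
We determine the Lifshitz exponent at the gap edge of a Bogoliubov--de Gennes
operator with a random pair potential when the Fermi level lies inside the band.
For a clean metal whose Fermi surface has non-vanishing curvature the exponent is
$(d+1)/4$ in every dimension $d$, with matching upper and lower bounds for an
arbitrary bounded single-site distribution. For nearest-neighbor hopping in
dimensions $d\le3$ we find the exponent at every Fermi level in the band. An
arbitrarily weak random potential with a density reduces the exponent to zero.
\end{abstract}

\maketitle

\section*{Introduction}

Quasiparticles in a disordered $s$-wave superconductor are commonly described by
the block operator
\begin{equation}\label{bdg}
\bH=\begin{pmatrix}H&B\\ B&-H\end{pmatrix},\qquad H=H_0+V,
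\end{equation}
on $\ell^2(\bbZ^d)\oplus\ell^2(\bbZ^d)$. Here $H_0$ is a convolution operator whose
symbol $h$ is a real-valued trigonometric polynomial on
$\bbT^d=(\bbR/2\pi\bbZ)^d$. The standard example is
\begin{equation}\label{nn}
h(k)=2\cos k_1+\dots+2\cos k_d-\mu ,
\end{equation}
with $\mu$ the Fermi level. The potential $V$ and the pair potential $B$ are
independent, bounded, real, i.i.d.\ random fields. We suppose that $B(0)$ is not
almost surely constant and that its essential infimum $\beta$ is positive.

The interval $(-\beta,\beta)$ is free of the spectrum of $\bH$, whatever $H$ may
be. Indeed, in a suitable basis $H$ is an off-diagonal perturbation of
$B\oplus(-B)$, and such a perturbation cannot move spectrum into the gap (cf.\
\cite{DK}, \cite{KMM}). Let $\nu$ be the density of states measure,
$\nu(\Delta)=\bbE\tr_{\bbC^2}\one_\Delta(\bH)(0,0)$, and put
\begin{equation*}
n(\eps)=\nu\bigl([\beta,\beta+\eps]\bigr),\qquad
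F(t)=\bbP\bigl(B(0)\le\beta+t\bigr).
\end{equation*}
The \emph{Lifshitz exponent} at the point $\beta$ is the limit
\begin{equation}\label{exponent}
\lim_{\eps\downarrow0}\frac{\log|\log n(\eps)|}{\log(1/\eps)} .
\end{equation}

The rigorous study of the tails of \eqref{bdg} was begun by Kirsch, Metzger, and
M\"uller \cite{KMM} and continued by Gebert and M\"uller \cite{GM}. Their Lifshitz
estimates at the edges of the gap require $H\ge0$, which places the Fermi level at
or below the bottom of the band. In a metal, however, $H$ is indefinite. Tails in
this situation have been discussed in the physics literature since the work of
Larkin and Ovchinnikov \cite{LO}, but we know of no rigorous determination of
\eqref{exponent}.

The difficulty is that the kinetic energy near the gap edge is minimal on the whole
\emph{Fermi surface} $\Sigma=\{k\in\bbT^d: h(k)=0\}$. For Schr\"odinger operators
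Klopp \cite{Klopp} showed that the usual exponent $d/2$ is tied to non-degenerate
band edges. Degenerate edges were analyzed by Klopp and Wolff \cite{KW} in
dimension two. Our results for $d=2$ are close in subject to theirs, but the method
below is different and works in all dimensions.

We answer two questions for the metallic case.
\begin{itemize}
\item[(i)] How fast does $n(\eps)$ decay in a clean metal, that is, for $V=0$?
\item[(ii)] Does this rate of decay survive a weak random potential $V$?
\end{itemize}

\medskip
\textbf{Main results.} Our answer to question (i) is the two-sided estimate
\begin{equation}\label{twosided}
F(c\eps)^{C\eps^{-\gamma}}\le n(\eps)\le F(C\eps)^{c\eps^{-\gamma}}
\qquad\text{for all small }\eps>0,
\end{equation}
with constants $c,C>0$ independent of $\eps$. No regularity of $F$ is needed.

\begin{introtheorem}\label{thm1}
Let $V=0$. Suppose that $\Sigma$ is non-empty, that $\nabla h\ne0$ on $\Sigma$,
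and, if $d\ge2$, that the Gaussian curvature of $\Sigma$ vanishes nowhere. Then
\eqref{twosided} holds with
\begin{equation*}
\gamma=\frac{d+1}{4}.
\end{equation*}
\end{introtheorem}

In particular, $\beta$ is an edge of the spectrum. The quantity $|\log n(\eps)|$ is
of exact order $\eps^{-\gamma}$ if the law of $B(0)$ has an atom at $\beta$, and of
exact order $\eps^{-\gamma}\log(1/\eps)$ if $F$ vanishes like a power. The Lifshitz
exponent equals $\gamma$ whenever $|\log F(t)|=t^{-o(1)}$ as $t\downarrow0$.

For the symbol \eqref{nn} the Fermi surface may have points of zero curvature and
singular points. They change the exponent, and in dimensions $d\le3$ we obtain the
complete list.

\begin{introtheorem}\label{thm2}
Let $V=0$ and let $h$ be given by \eqref{nn}. Then \eqref{twosided} holds with the
following values of $\gamma$:
\begin{equation*}
\begin{array}{c|c|c}
\text{dimension}&\text{Fermi level}&\gamma\\ \hline
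d\ge1&2d-4<|\mu|<2d&(d+1)/4\\
d=2&\mu=0&1/2\\
d=3&|\mu|=2&3/4\\
d=3&0<|\mu|<2&7/8\\
d=3&\mu=0&5/6
\end{array}
\end{equation*}
In the case $d=2$, $\mu=0$, the factor $\eps^{-\gamma}$ in the upper bound is to be
replaced by $\eps^{-1/2}/\log(1/\eps)$.
\end{introtheorem}

The logarithm in the exceptional case does not affect the limit \eqref{exponent}.

The answer to question (ii) is negative.

\begin{introtheorem}\label{thm3}
Let $h$ be given by \eqref{nn}, with $d\ge1$.

{\rm(i)} Suppose that the law of $V(0)$ dominates a positive multiple of Lebesgue
measure on some non-empty open interval $I\subset(\mu-2d,\mu+2d)$, and that
$F(t)\ge t^{\kappa}$ for some $\kappa>0$ and all small $t$. Then for small $\eps$
\begin{equation*}
n(\eps)\ge\exp\bigl(-C\log^{d+1}(1/\eps)\bigr).
\end{equation*}

{\rm(ii)} If $F(t)\le t^{\kappa'}$ for some $\kappa'>0$ and all small $t$, then for
every bounded law of $V(0)$ and small $\eps$
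\begin{equation*}
n(\eps)\le\exp\bigl(-c\log^{2}(1/\eps)\bigr).
\end{equation*}
\end{introtheorem}

For example, let $|\mu|<2d$, let $B(0)$ be uniformly distributed on an interval,
and let $V(0)$ be uniformly distributed on $[-v,v]$. However small $v>0$ is, the
Lifshitz exponent is zero, although $n(\eps)$ still decays faster than every power
of $\eps$. For $d=1$ the two bounds of Theorem \ref{thm3} match. For $d\ge2$ we do
not determine the power of the logarithm.

The upper bound in \eqref{twosided} rests on two facts. First, a function whose
Fourier transform lives near $\Sigma$ cannot concentrate on a set with few points.
This is a Fourier restriction estimate of the type proved by Tomas \cite{Tomas};
such estimates were applied to random lattice operators by Bourgain
\cite{Bourgain}. Second, Talagrand's convex distance inequality turns this bound on
cardinality into a bound on probability, with no need to enumerate the possible
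shapes of the set. The lower bound uses Knapp's example (see \cite{Stein}).
Elongated optimal fluctuations of this kind appear in the physics literature in
\cite{SVGB}.

We write $W=B-\beta\ge0$ and $Q_\ell=\{x\in\bbZ^d:\max_j|x_j|\le\ell\}$. A function
on $\bbZ^d$, such as the indicator $\one_S$ of a set $S$, is identified with the
operator of multiplication by it. The letters $c,C$ denote positive constants that
may change from line to line and may depend on $h$ and on the laws of $B(0)$ and
$V(0)$.

\section{Reduction to a Scalar Problem}
\numberwithin{equation}{section}

We begin with a deterministic lemma. It shows that, near the edge of the gap, the
indefinite operator $H$ enters only through its square.

\begin{lemma}\label{schur}
Let $H$ and $B$ be Hermitian matrices of the same size with
$0<\beta\le B\le\beta'$, and let $\bH$ be the block matrix in \eqref{bdg}. Denote
by $\cN(s)$ the number of eigenvalues of $H^2+B-\beta$ that are less than $s$, and
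put $K=\max\{(2\beta)^{-1},\beta+\beta'+1\}$. Then $\bH$ has no eigenvalues in
$(-\beta,\beta)$, and for $0<\eps\le1$
\begin{equation*}
\cN(\eps/K)\le\#\{\text{eigenvalues of $\bH$ in }[\beta,\beta+\eps)\}
\le\cN(K\eps).
\end{equation*}
\end{lemma}

\begin{proof}
Conjugation by the unitary matrix
$2^{-1/2}\bigl(\begin{smallmatrix}I&I\\ I&-I\end{smallmatrix}\bigr)$ takes $\bH$ to
$\bigl(\begin{smallmatrix}B&H\\ H&-B\end{smallmatrix}\bigr)$. Hence for
$\lambda>-\beta$ the matrix $\bH-\lambda$ is congruent to the direct sum of the
negative definite matrix $-B-\lambda$ and the Schur complement
\begin{equation*}
S(\lambda)=B-\lambda+H(B+\lambda)^{-1}H .
\end{equation*}
If $|\lambda|<\beta$, then $S(\lambda)>0$. This proves the first claim. It also
shows that the number of eigenvalues of $\bH$ in $[\beta,\beta+\eps)$ equals the
number of negative eigenvalues of $S(\beta+\eps)$. Since $K\ge1$ and
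$K^{-1}\le(B+\beta+\eps)^{-1}\le K$, we have
\begin{equation*}
K^{-1}(H^2+B-\beta)-\eps\le S(\beta+\eps)\le K(H^2+B-\beta)-\eps,
\end{equation*}
and the min-max principle gives the second claim.
\end{proof}

The following assumptions are in force for the rest of the paper.

\begin{hypothesis}\label{hyp}
The operator $H_0$ is a self-adjoint convolution operator of finite range $r$ with
symbol $h$. The random variables $V(x)$, $B(x)$, $x\in\bbZ^d$, are real, bounded,
and mutually independent, and their laws do not depend on $x$. The variable $B(0)$
is not almost surely constant and has essential infimum $\beta>0$.
\end{hypothesis}

In particular, there is a number $p_*\in(0,1)$ such that
\begin{equation}\label{pstar}
0<F(t)\le p_*\qquad\text{for all small }t>0.
\end{equation}
Introduce the quadratic form
\begin{equation*}
q(\psi)=\|H\psi\|^2+\langle\psi,W\psi\rangle
\end{equation*}
and the probabilities
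\begin{equation*}
P(\ell,s)=\bbP\bigl(q(\psi)\le s\|\psi\|^2
\text{ for some $\psi\ne0$ supported in }Q_\ell\bigr).
\end{equation*}

\begin{lemma}\label{reduce}
Assume Hypothesis \ref{hyp} and let $0<\eps\le1/2$. Then
\begin{alignat}{2}
n(\eps)&\ge c\,\ell^{-d}P(\ell,c\eps)&\qquad&\text{for every integer }\ell\ge1,
\label{redlow}\\
n(\eps)&\le3^dP(\ell,C\eps)&&\text{for }\ell=\lceil\eps^{-1/2}\rceil .
\label{redup}
\end{alignat}
\end{lemma}

\begin{proof}
Consider the same model on the discrete torus $(\bbZ/L\bbZ)^d$, and let $\nu_L$ be
$L^{-d}$ times the expected eigenvalue counting measure of $\bH$ there. The
measures $\nu_L$ have uniformly bounded supports, and each moment of $\nu_L$
coincides with that of $\nu$ for large $L$. Thus $\nu_L\to\nu$ weakly. Let
$\cN_L(s)$ be the number of eigenvalues less than $s$ of the form $q$ on the torus.
Applying weak convergence to the closed set $[\beta,\beta+\eps]$ and the open set
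$(0,\beta+2\eps)$, and using Lemma \ref{schur}, we get
\begin{equation}\label{sandwich}
\limsup_{L\to\infty}L^{-d}\,\bbE\,\cN_L(\eps/K)\le n(\eps)
\le\liminf_{L\to\infty}L^{-d}\,\bbE\,\cN_L(2K\eps).
\end{equation}

To prove \eqref{redlow}, let $L$ be a multiple of $2\ell+2r+1$. Tile the torus by
translates of $Q_{\ell+r}$ and consider the concentric translates of $Q_\ell$.
Functions supported in different small cubes are orthogonal both in $\ell^2$ and
with respect to $q$. With probability $P(\ell,\eps/(2K))$ a given small cube
supports a function $\psi\neq0$ with $q(\psi)\le\eps\|\psi\|^2/(2K)$. Therefore
\begin{equation*}
L^{-d}\,\bbE\,\cN_L(\eps/K)\ge(2\ell+2r+1)^{-d}P(\ell,\eps/(2K)).
\end{equation*}

To prove \eqref{redup}, let $L$ be a large multiple of $\ell$. Put
$\chi(x)=\one_{Q_\ell}(x)\prod_j\cos(\pi x_j/(2\ell))$ and let $\chi_m$ be the
$(L/\ell)^d$ translates of $\chi$ by vectors in $\ell\bbZ^d$. Then
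$\sum_m\chi_m^2=1$, and $\sum_m|\chi_m(x)-\chi_m(y)|^2\le C\ell^{-2}$ whenever
$x-y\in Q_r$. It follows that
$\sum_m\|[H,\chi_m]\psi\|^2\le C\ell^{-2}\|\psi\|^2$, and hence
\begin{equation*}
\sum_m q(\chi_m\psi)\le2q(\psi)+C\eps\|\psi\|^2 .
\end{equation*}
The map $\psi\mapsto(\chi_m\psi)_m$ is an isometry. By the min-max principle,
$\cN_L(2K\eps)$ is therefore at most the total number of eigenvalues below $C\eps$
of the restrictions of $q$ to the corresponding translates of $Q_\ell$. Each
translate contributes at most $(2\ell+1)^d$ such eigenvalues, and it contributes
any with probability at most $P(\ell,C\eps)$. Now \eqref{redup} follows from
\eqref{sandwich}.
\end{proof}

\section{Tails in a Clean Metal}

In this section $V=0$, and we prove Theorems \ref{thm1} and \ref{thm2}. We need
three known probabilistic inequalities.

\begin{proposition}\label{prob}
{\rm(i) (\cite[Theorem 1.3]{Tropp})} Let $X_j$ be finitely many independent
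Hermitian $D\times D$ random matrices with $\bbE X_j=0$ and $X_j^2\le Y_j$, where
the $Y_j$ are deterministic and $\|\sum_jY_j\|\le\sigma^2$. Then for $t>0$
\begin{equation*}
\bbP\Bigl(\lambda_{\max}\Bigl(\sum_jX_j\Bigr)\ge t\Bigr)
\le D\,e^{-t^2/(8\sigma^2)} .
\end{equation*}

{\rm(ii) (\cite[Section 4.1]{Talagrand})} Let $X$ be a random vector in $[0,1]^D$
with independent coordinates and let $\cA\subset[0,1]^D$ be closed and convex.
Then, with $\dist$ the Euclidean distance,
\begin{equation*}
\bbP(X\in\cA)\,\bbP\bigl(\dist(X,\cA)\ge t\bigr)\le e^{-t^2/4}.
\end{equation*}

{\rm(iii) (\cite[Theorem 2.38]{Grimmett})} Let $\bbP_p$ be the law of a random
subset of a finite set that contains each point independently with probability $p$.
If $\cU$ is an increasing event and $\theta\ge1$, then
$\bbP_{p^\theta}(\cU)\le\bbP_p(\cU)^\theta$.
\end{proposition}

We also need decay estimates for oscillatory integrals. Say that a point of
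$\Sigma$ at which $\nabla h\ne0$ has \emph{decay rate} $\rho$ if, for every smooth
function $\alpha$ supported in a sufficiently small neighborhood of the point,
\begin{equation}\label{decay}
\Bigl|\int_{h=t}e^{ik\cdot x}\alpha(k)\,\frac{dS(k)}{|\nabla h(k)|}\Bigr|
\le C_\alpha(1+|x|)^{-\rho}
\end{equation}
for all $x\in\bbZ^d$ and all $t$ near zero. Such a point also has every smaller
decay rate. Write $\Sigma$ near the point as a graph in linear coordinates and
subtract the affine part; we call the resulting function the \emph{height
function}.

\begin{proposition}\label{osc}
{\rm(i) (\cite[Chapter VIII]{Stein})} A point at which at least $m$ principal
curvatures are non-zero has decay rate $m/2$.

{\rm(ii) (\cite{Duistermaat})} If $d=3$ and the height function has a singularity
of type $A_2$, $A_3$, or $D_4$, then the point has decay rate $5/6$, $3/4$, or
$2/3$, respectively.
\end{proposition}

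The normal forms in (ii) are $\pm a^2+b^3$, $\pm a^2\pm b^4$, and $ab^2\pm a^3$.
Both statements hold uniformly under small smooth deformations of the phase, which
accounts for the uniformity in $t$ and in the direction of $x$ in \eqref{decay}.

The proof of the two theorems takes four steps.

\medskip
\textbf{1.} We first show that if no function from a given subspace can concentrate
on a small set, then it is very unlikely that one concentrates on a random set. Put
\begin{equation*}
\eta=(1-p_*)/4 .
\end{equation*}

\begin{lemma}\label{random}
Let $\Pi$ be an orthogonal projection in $\ell^2(\bbZ^d)$, let $Q\subset\bbZ^d$ be
finite, and let $N,\sigma>0$. Assume that
\begin{gather}
\|\Pi\one_S\Pi\|\le\eta\qquad\text{whenever }|S|<N,\label{small}\\
\sup_x\Pi(x,x)\le\sigma^2,\qquad |Q|\,e^{-\eta^2/(8\sigma^2)}\le1/2 .\label{flat}
\end{gather}
Let $G$ be a random subset of $Q$ with law $\bbP_p$, where $0<p\le p_*$. Then
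\begin{equation*}
\bbP_p\bigl(\|\Pi\one_G\Pi\|>1-\eta\bigr)
\le\bigl(2e^{-\eta^2N/4}\bigr)^{\log p/\log p_*}.
\end{equation*}
\end{lemma}

\begin{proof}
The event is increasing in $G$, so by Proposition \ref{prob}\,(iii) it suffices to
take $p=p_*$. Consider the closed convex set
\begin{equation*}
\cA=\bigl\{a\in[0,1]^Q:\ \|\Pi a\Pi\|\le p_*+\eta\bigr\},
\end{equation*}
where $a$ is extended by zero outside $Q$. The operators
$X_x=(\one_G(x)-p_*)\Pi\one_{\{x\}}\Pi$, $x\in Q$, are independent and centered, and
they act in a common subspace of dimension at most $|Q|$. Moreover,
$X_x^2\le\sigma^2\Pi\one_{\{x\}}\Pi$, and the right-hand sides add up to an operator
of norm at most $\sigma^2$. Since $\Pi\one_G\Pi\le p_*+\sum_xX_x$, Proposition
\ref{prob}\,(i) and \eqref{flat} give $\bbP(\one_G\in\cA)\ge1/2$.

Suppose now that $\|\Pi\one_G\Pi\|>1-\eta=p_*+3\eta$. For $a\in\cA$ let $S$ be the
set of points at which $\one_G-a>\eta$. Then $\one_G\le a+\eta+\one_S$, whence
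$\|\Pi\one_S\Pi\|>\eta$. By \eqref{small}, $|S|\ge N$. This shows that
$\dist(\one_G,\cA)\ge\eta\sqrt N$, and Proposition \ref{prob}\,(ii) completes the
proof.
\end{proof}

\textbf{2.} Next we verify \eqref{small} for the spectral projections
\begin{equation*}
\Pi_\delta=\one_{[-\delta,\delta]}(H_0).
\end{equation*}
The splitting of the kernel below is that of Tomas \cite{Tomas}.

\begin{lemma}\label{uncertainty}
Assume that every point of $\Sigma$ at which $\nabla h\ne0$ has decay rate
$\rho\ge0$. If $h$ has critical points on $\Sigma$, assume in addition that they
are non-degenerate and that $0<\rho\le d/2-1$. Then for all small $\delta$, all
$R\ge1$, and all finite sets $S\subset\bbZ^d$,
\begin{equation}\label{tomas}
\|\Pi_\delta\one_S\Pi_\delta\|\le C\delta\bigl(R+R^{-\rho}|S|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\varphi\in C_0^\infty(-2,2)$ with $\varphi\ge\one_{[-1,1]}$. Choose finitely
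many smooth functions $\alpha\ge0$ on $\bbT^d$ whose sum equals one near $\Sigma$,
each supported in a small neighborhood of a point of $\Sigma$. For small $\delta$
the projection $\Pi_\delta$ is dominated by the sum of the convolution operators
$\Phi$ with symbols $\alpha\,\varphi(h/\delta)$. Since
$\|\Pi_\delta\one_S\Pi_\delta\|=\|\one_S\Pi_\delta\one_S\|$, it suffices to split
each $\Phi$ as $\Phi'+\Phi''$ with
\begin{equation}\label{split}
\|\Phi'\|\le C\delta R,\qquad\sup_{x,y}|\Phi''(x,y)|\le C\delta R^{-\rho}.
\end{equation}

Let $\alpha$ be supported near a regular point. By the coarea formula and
\eqref{decay}, the convolution kernel of $\Phi$ satisfies
$|\Phi(x)|\le C\delta(1+|x|)^{-\rho}$. Take $g\in C_0^\infty(\bbR^d)$ equal to one
on the unit ball, and let $\Phi'$ have the kernel $g(x/R)\Phi(x)$. The second bound
in \eqref{split} is then clear. By Poisson summation, the symbol of $\Phi'$ is the
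convolution on $\bbT^d$ of $\alpha\,\varphi(h/\delta)$ with a function bounded by
$CR^d(1+R|k|)^{-d-1}$. The integral of $\alpha\,\varphi(h/\delta)$ over a ball of
radius $s$ is at most $C\delta s^{d-1}$, again by the coarea formula. Hence the
symbol of $\Phi'$ is bounded by
\begin{equation*}
C\sum_{j\ge0}R^d\,2^{-j(d+1)}\,\delta\,(2^j/R)^{d-1}\le C\delta R .
\end{equation*}

Let $\alpha$ be supported near a critical point. There is a Schwartz function $f$
such that
\begin{equation*}
\alpha\,\varphi(h/\delta)=\delta\int_\bbR f(\delta t)\,\alpha\,e^{ith}\,dt .
\end{equation*}
Let $\Phi'$ correspond to the integral over $|t|\le R$, so that
$\|\Phi'\|\le C\delta R$. The Hessian of $h$ is non-degenerate on $\supp\alpha$. By
stationary phase, the Fourier coefficients of $\alpha\,e^{ith}$ are uniformly
bounded by $C|t|^{-d/2}$. Thus
$|\Phi''(x,y)|\le C\delta R^{1-d/2}\le C\delta R^{-\rho}$.
\end{proof}

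\begin{theorem}\label{upper}
Assume Hypothesis \ref{hyp} with $V=0$, and let $h$ and $\rho$ be as in Lemma
\ref{uncertainty}. Then the upper bound in \eqref{twosided} holds with
$\gamma=(1+\rho)/2$.
\end{theorem}

\begin{proof}
Let $\ell$ and $s=C\eps$ be as in \eqref{redup}, and put
\begin{equation*}
\delta=5\sqrt s/\eta,\qquad G=\{x\in Q_\ell: W(x)\le\delta^2\}.
\end{equation*}
The set $G$ has the law $\bbP_p$ with $p=F(\delta^2)$, and $p\le p_*$ for small
$\eps$. If a unit vector $\psi$ is supported in $Q_\ell$ and $q(\psi)\le s$, then
\begin{equation*}
\|\psi-\Pi_\delta\psi\|\le\eta/5,\qquad\|\psi-\one_G\psi\|\le\eta/5 .
\end{equation*}
Hence $\|\one_G\Pi_\delta\psi\|^2\ge(1-2\eta/5)^2>1-\eta$, and so
\begin{equation*}
P(\ell,s)\le\bbP_p\bigl(\|\Pi_\delta\one_G\Pi_\delta\|>1-\eta\bigr).
\end{equation*}

Taking $R=\eta/(2C\delta)$ in \eqref{tomas}, with $C$ the constant there, we obtain
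\eqref{small} with $N=c\,\delta^{-1-\rho}$. Taking $R=|S|=1$, we obtain
$\Pi_\delta(x,x)\le C\delta$. Since $|Q_\ell|\le C\delta^{-d}$, condition
\eqref{flat} holds for small $\eps$. Lemma \ref{random} and \eqref{redup} now give
$n(\eps)\le3^dp^{cN}$. The factor $3^d$ can be absorbed into the exponent because
$p\le p_*<1$ and $N\to\infty$.
\end{proof}

\textbf{3.} The lower bound comes from a trial function whose Fourier transform is
concentrated on a box adapted to the Fermi surface.

\begin{theorem}\label{lower}
Assume Hypothesis \ref{hyp} with $V=0$. Suppose that there are $k^0\in\bbR^d$, an
invertible real $d\times d$ matrix $T$, and numbers $a_1,\dots,a_d\in[0,1]$, not all
zero, such that
\begin{equation}\label{box}
|h(k^0+T\theta)|\le C\sum_{j:\,a_j>0}|\theta_j|^{1/a_j},\qquad\theta\in\bbR^d .
\end{equation}
Then the lower bound in \eqref{twosided} holds with $\gamma=(a_1+\dots+a_d)/2$.
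\end{theorem}

\begin{proof}
Fix a non-zero $\chi\in C_0^\infty(-1,1)$. For $0<\delta<1$ define
\begin{equation*}
\Psi(x)=e^{ik^0\cdot x}\prod_{j=1}^d\chi\bigl(\delta^{a_j}(T^{\mathsf t}x)_j\bigr),
\qquad x\in\bbR^d .
\end{equation*}
The Fourier transform of $\Psi$ at $k^0+T\theta$ is a constant multiple of
$\prod_j\widehat\chi(\delta^{-a_j}\theta_j)$. Let $H_0$ act on $L^2(\bbR^d)$ by the
same finite sum of translations as on the lattice. By Plancherel's theorem,
\eqref{box}, and the rapid decay of $\widehat\chi$,
\begin{equation*}
\|H_0\Psi\|_{L^2}\le C\delta\|\Psi\|_{L^2}.
\end{equation*}
For $y\in[0,1)^d$ let $\psi_y$ be the restriction of $\Psi(\cdot+y)$ to $\bbZ^d$.
The integrals of $\|\psi_y\|^2$ and $\|H_0\psi_y\|^2$ with respect to $y$ equal
$\|\Psi\|_{L^2}^2$ and $\|H_0\Psi\|_{L^2}^2$. Hence some $\psi=\psi_y\ne0$ satisfies
$\|H_0\psi\|\le C\delta\|\psi\|$.

The support of $\psi$ lies in a parallelepiped with fixed edge directions and edge
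lengths comparable to $\delta^{-a_j}\ge1$. It therefore has at most
$C\delta^{-2\gamma}$ points and is contained in $Q_\ell$ with $\ell\le C/\delta$.
Given a small $s>0$, choose $\delta=c\sqrt s$ so that
$\|H_0\psi\|^2\le s\|\psi\|^2/2$. If $W\le s/2$ on $\supp\psi$, then
$q(\psi)\le s\|\psi\|^2$. Thus
\begin{equation*}
P(\ell,s)\ge F(s/2)^{Cs^{-\gamma}} .
\end{equation*}
It remains to apply \eqref{redlow}. The factor $c\,\ell^{-d}$ is absorbed with the
help of \eqref{pstar}.
\end{proof}

Since $h$ is bounded, it is enough to check \eqref{box} near $\theta=0$ when all
the $a_j$ are positive.

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{osc}\,(i) every point of $\Sigma$ has decay rate $(d-1)/2$, so
Theorem \ref{upper} gives the upper bound. For the lower bound take $k^0\in\Sigma$
and linear coordinates with $\theta_1=\nabla h(k^0)\cdot(k-k^0)$. Taylor's formula
yields \eqref{box} with $a=(1,\frac12,\dots,\frac12)$, and Theorem \ref{lower}
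applies.
\end{proof}

\textbf{4.} It remains to examine the Fermi surfaces of \eqref{nn}. For $d=3$ their
geometry and Fourier decay have been studied in \cite{ES}, \cite{Taira}, and
\cite{CS}. We include a direct verification of the facts we use.

\begin{lemma}\label{geometry}
Let $h$ be given by \eqref{nn}.

{\rm(i)} If $2d-4<|\mu|<2d$, then $h$ satisfies the assumptions of Theorem
\ref{thm1}.

{\rm(ii)} If $d=3$, then the assumptions of Lemma \ref{uncertainty} hold with
$\rho=1/2$ for $|\mu|=2$, with $\rho=3/4$ for $0<|\mu|<2$, and with $\rho=2/3$ for
$\mu=0$.
\end{lemma}

\begin{proof}
The translation by $(\pi,\dots,\pi)$ allows us to assume that $\mu\ge0$. Write
$E=\mu/2$, $c_j=\cos k_j$, and $s_j=\sin k_j$, so that $\Sigma$ is given by
$\sum c_j=E$. At a critical point of $h$ every $c_j$ equals $\pm1$. Such points are
non-degenerate, and they lie on $\Sigma$ only if $d-E$ is an even integer. At a
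regular point the second fundamental form of $\Sigma$ is a non-zero multiple of
\begin{equation}\label{second}
\sum_jc_ju_j^2\qquad\text{on the hyperplane}\quad\sum_js_ju_j=0 .
\end{equation}

(i) Here $d-2<E<d$, so $\Sigma$ is non-empty and regular. Let $d\ge2$. We show that
\eqref{second} is positive definite. This is clear if all the $c_j$ are positive.
Suppose that $c_1\le0$ and put $t_j=1-c_j$. Then $\sum_{j>1}t_j<1+c_1\le1$, so
$s_1\ne0$ and $c_j>0$ for $j>1$. This settles the case $c_1=0$.

Let $c_1<0$. The function $f(t)=t(2-t)/(1-t)$ is increasing and superadditive on
$[0,1)$. Therefore
\begin{equation*}
\sum_{j>1}\frac{s_j^2}{c_j}=\sum_{j>1}f(t_j)<f(1+c_1)=\frac{s_1^2}{|c_1|}.
\end{equation*}
For a non-zero tangent vector $u$ the Cauchy--Schwarz inequality now gives
$|c_1|u_1^2<\sum_{j>1}c_ju_j^2$, as required.

(ii) Let $d=3$ and $0\le E\le1$. Consider first a regular point with
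$c_1c_2c_3\ne0$. The form \eqref{second} is the restriction of a non-degenerate
form to a plane, so its rank is at least one. It is degenerate exactly when
$\sum s_j^2/c_j=0$, and then its kernel is spanned by the vector with components
$u_j=s_j/c_j$. By Taylor's formula, the third derivative of the height function
along this vector is a non-zero multiple of $\sum s_ju_j^3$. Put $y_j=1/c_j$ and
$Y=y_1y_2y_3$. The equations $\sum c_j=E$ and $\sum s_j^2/c_j=0$ give
\begin{equation*}
y_1+y_2+y_3=E,\qquad y_1y_2+y_1y_3+y_2y_3=EY .
\end{equation*}
Hence $\sum y_j^3=E^3+3Y(1-E^2)$, and
\begin{equation*}
\sum_js_ju_j^3=\sum_j(y_j^3-2y_j+c_j)=(1-E^2)(3Y-E).
\end{equation*}
Since $|Y|\ge1$, this is non-zero for $E<1$, and the singularity is then of type
$A_2$.

Now let one of the $c_j$ vanish, say $c_1=0$. Then $u_2,u_3$ are coordinates on the
tangent plane, and \eqref{second} becomes $c_2u_2^2+c_3u_3^2$ with $c_2+c_3=E$. For
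$E=1$ the rank is again at least one, which completes the case $|\mu|=2$.

For $E<1$ this form is degenerate only if a second cosine vanishes. Up to
permutations and sign changes of the coordinates, the point is then
$(\pi/2,\pi/2,\arccos E)$. In the coordinates
\begin{equation}\label{coords}
k_1=\pi/2+a+b,\qquad k_2=\pi/2+a-b,
\end{equation}
the surface is the graph $k_3=\zeta(\sin a\cos b)$, where
$\zeta(t)=\arccos(E+2t)$. If $0<E<1$, then $\zeta'(0)$ and $\zeta''(0)$ are both
non-zero. Give $a$ the weight $1/2$ and $b$ the weight $1/4$. Up to terms of weight
greater than one, the height function is
\begin{equation*}
\tfrac12\zeta''(0)a^2-\tfrac12\zeta'(0)ab^2 .
\end{equation*}
Completing the square shows that the singularity is of type $A_3$. If $E=0$, the
height function is $ab^2-a^3$ plus terms of higher order, which is of type $D_4$.
Proposition \ref{osc} gives the stated decay rates.
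\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The first line of the table follows from Theorem \ref{thm1} and Lemma
\ref{geometry}\,(i). The upper bounds in the last three lines follow from Theorem
\ref{upper} and Lemma \ref{geometry}\,(ii).

For $d=2$ and $\mu=0$ we have $h=4\cos\frac{k_1+k_2}2\cos\frac{k_1-k_2}2$. The set
$\{|h|\le\delta\}$ thus has measure at most $C\delta\log(1/\delta)$, and
\begin{equation*}
\|\Pi_\delta\one_S\Pi_\delta\|\le\tr(\one_S\Pi_\delta)
\le C|S|\,\delta\log(1/\delta).
\end{equation*}
The proof of Theorem \ref{upper} therefore applies with
$N=c/(\delta\log(1/\delta))$ and $\sigma^2=C\delta\log(1/\delta)$.

For the lower bounds we verify \eqref{box}, again assuming that $\mu\ge0$.

If $d=2$ and $\mu=0$, then $|h|\le2|k_1+k_2-\pi|$ everywhere. This is \eqref{box}
with the exponents $(1,0)$.

If $d=3$ and $\mu=2$, then $|h|\le2|k_1+k_2-\pi|+k_3^2$ everywhere, and the
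exponents are $(1,\frac12,0)$.

If $d=3$ and $0<\mu<2$, use \eqref{coords} and write $k_3=\omega+z$ with
$\omega=\arccos(\mu/2)$. Near the origin
\begin{equation*}
h=-4a-2z\sin\omega+O(a^2+z^2+|a|b^2).
\end{equation*}
Since $|a|b^2\le a^2+b^4$, condition \eqref{box} holds in the coordinates
$\theta=(4a+2z\sin\omega,\,a,\,b)$ with the exponents $(1,\frac12,\frac14)$.

If $d=3$ and $\mu=0$, write $k_j=\pi/2+z_j$. Then $h=-2(z_1+z_2+z_3)+O(|z|^3)$, and
the exponents are $(1,\frac13,\frac13)$.

Theorem \ref{lower} gives $\gamma=1/2$, $3/4$, $7/8$, and $5/6$ in these four
cases.
\end{proof}

\begin{remark}
After Lemma \ref{schur} only the form $q$ was used. Thus Theorems \ref{thm1} and
\ref{thm2} also hold, with the same proofs, for the integrated density of states of
the scalar operator $H_0^2+W$ at the bottom of its spectrum.
\end{remark}

\section{Tails in the Presence of a Random Potential}

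In this section $h$ is given by \eqref{nn}, and we prove Theorem \ref{thm3}. The
lower bound reflects the fact that an arbitrarily small potential can bind a state
at the Fermi level with exponential decay. The following construction is a discrete
variant of that of von Neumann and Wigner \cite{vNW}.

\begin{lemma}\label{bound}
Let $k\in(0,\pi)$, $k\ne\pi/2$, and $0<\tau\le1/2$. There are real sequences
$u\ne0$ and $w$ on $\bbZ$ such that $u$ decays exponentially in both directions,
$|w|\le3\tau$, and
\begin{equation*}
u(m+1)+u(m-1)+w(m)u(m)=2\cos k\;u(m),\qquad m\in\bbZ .
\end{equation*}
\end{lemma}

\begin{proof}
Put $s_m=\sin km$. Define $g_0=1$ and
\begin{equation*}
g_{m+1}=g_m(1-\tau s_m^2s_{m+1}^2),\qquad g_{-m}=g_m,\qquad m\ge0,
\end{equation*}
and let $u(m)=g_ms_m$. Since $s_{m+1}+s_{m-1}=2s_m\cos k$, for $m\ge1$ we have
\begin{equation*}
u(m+1)+u(m-1)-2\cos k\;u(m)
=\tau s_m^2\bigl(s_{m-1}^3g_{m-1}-s_{m+1}^3g_m\bigr).
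\end{equation*}
As $g_{m-1}\le2g_m$, the left-hand side has modulus at most $3\tau|u(m)|$. The same
bound holds for $m\le0$ because $u$ is odd. This defines $w$, with $w(m)=0$ when
$u(m)=0$.

Finally, $\sum_{m=0}^{M-1}s_ms_{m+1}=\frac M2\cos k+O(1)$ and $\cos k\ne0$. By the
Cauchy--Schwarz inequality, $\sum_{m=0}^{M-1}s_m^2s_{m+1}^2$ grows linearly in $M$.
Hence $g_M$ decays exponentially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}\,{\rm(i)}]
Choose $v_0\in I$ with $v_0\ne\mu$, and define $k\in(0,\pi)$ by $2d\cos k=\mu-v_0$.
Take $\tau\le1/2$ so small that $[v_0-4d\tau,v_0+4d\tau]\subset I$. With $u$ and
$w$ from Lemma \ref{bound}, put
\begin{equation*}
\Psi(x)=\prod_{j=1}^du(x_j),\qquad V_0(x)=v_0+\sum_{j=1}^dw(x_j).
\end{equation*}
Then $(H_0+V_0)\Psi=0$, and $\Psi$ decays exponentially. Hence for small $s>0$ and
$\ell=\lceil C\log(1/s)\rceil$ the function $\psi=\one_{Q_\ell}\Psi$ is non-zero and
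satisfies
\begin{equation*}
\|(H_0+V_0)\psi\|\le\tfrac14\sqrt s\,\|\psi\| .
\end{equation*}
If $|V-V_0|\le\sqrt s/4$ and $W\le s/2$ on $Q_\ell$, then $q(\psi)\le s\|\psi\|^2$.
By independence and the assumptions on the two laws,
\begin{equation*}
P(\ell,s)\ge\bigl(c\sqrt s\,F(s/2)\bigr)^{|Q_\ell|}
\ge\exp\bigl(-C\log^{d+1}(1/s)\bigr).
\end{equation*}
The assertion follows from \eqref{redlow}.
\end{proof}

The upper bound uses the cone property of the lattice Schr\"odinger equation (cf.\
\cite{LZ}): a solution cannot decay faster than exponentially along every path that
advances in a given coordinate direction.

\begin{proof}[Proof of Theorem \ref{thm3}\,{\rm(ii)}]
Let $\ell$ and $s=C\eps$ be as in \eqref{redup}. Suppose that $\psi\ne0$ is
supported in $Q_\ell$ and $q(\psi)\le s\|\psi\|^2$. Write $|\cdot|_1$ for the
$\ell^1$-norm on $\bbZ^d$, and put
\begin{equation*}
f(y)=|(H\psi)(y)|^2+W(y)|\psi(y)|^2,\qquad C_0=\sum_{x\in\bbZ^d}e^{-|x|_1}.
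\end{equation*}
Then $\sum_x\sum_ye^{-|x-y|_1}f(y)\le C_0s\|\psi\|^2$. Consequently there is a point
$x_0\in\supp\psi$ with $\sum_ye^{-|x_0-y|_1}f(y)\le C_0s|\psi(x_0)|^2$. Normalize
$\psi$ so that $|\psi(x_0)|=1$.

Let $M\ge1$ be a deterministic bound for $|V-\mu|$ and put $a=1/(4dM)$. Let $m$ be
the largest integer with $4C_0(e/a)^{2m}\le s^{-1/2}$. For small $s$ we have
$m\ge c\log(1/s)$, and
\begin{equation}\label{local}
f(y)\le C_0s\,e^{2m}\le\tfrac14\sqrt s\,a^{2m}\qquad\text{if }|y-x_0|_1\le2m .
\end{equation}

We construct points $x_1,\dots,x_m$ with $|x_j-x_0|_1\le2j$ and
$|\psi(x_j)|\ge a^j$. Given $x_j$ with $j<m$, let $y=x_j+(1,0,\dots,0)$. Then
\begin{equation*}
(H\psi)(y)-\psi(x_j)=(V(y)-\mu)\psi(y)+\sum_{|z-y|_1=1,\ z\ne x_j}\psi(z).
\end{equation*}
By \eqref{local} the left-hand side has modulus at least $a^j/2$. Hence
$|\psi|\ge a^{j+1}$ at one of the $2d$ sites that occur on the right, and we take
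this site as $x_{j+1}$.

The first coordinate increases at every step, so the points $x_j$ are distinct. By
\eqref{local}, $W(x_j)\le\sqrt s$ for all $j$. There are at most $|Q_\ell|(2d)^m$
possible sequences $x_0,\dots,x_m$. Therefore, for small $s$,
\begin{equation*}
P(\ell,s)\le|Q_\ell|\bigl(2d\,F(\sqrt s)\bigr)^m
\le Cs^{-d/2}\bigl(2d\,s^{\kappa'/2}\bigr)^m
\le\exp\bigl(-c\log^2(1/s)\bigr).
\end{equation*}
Together with \eqref{redup} this proves the theorem.
\end{proof}

\end{document}
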